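\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\bb}{\bm b}
\newcommand{\bq}{\bm q}
\newcommand{\bmm}{\bm m}
\newcommand{\bU}{\bm U}
\newcommand{\bW}{\bm W}
\newcommand{\bM}{\bm M}
\newcommand{\bY}{\bm Y}
\newcommand{\bo}{\bm\omega}
\newcommand{\bO}{\bm\Omega}
\newcommand{\bxi}{\bm\xi}
\newcommand{\bphi}{\bm\varphi}
\newcommand{\bpsi}{\bm\psi}
\newcommand{\sE}{\mathsf E}
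\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sN}{\mathsf N}
\newcommand{\sg}{\mathsf g}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Weak solutions and terminal motion]{Weak Solutions and Terminal Motion of a Body with a Cavity Filled with Magnetohydrodynamic Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rigid body moves freely and carries in a cavity a viscous, compressible, conducting fluid with pressure $a\rho^\gamma$. We construct global weak solutions for all data of finite energy and all $\gamma>9/8$; for this system existence was known for $\gamma>3/2$. We then prove that every weak solution, however large, approaches the set of permanent rotations. If $\gamma>3/2$ and the terminal rotation creates no vacuum, the constructed solutions converge to a single permanent rotation, whatever the moments of inertia are. This is Zhukovskii's theorem for a compressible fluid with large data.
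\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $\cB\subset\R^3$ be a bounded rigid body of unit density enclosing a simply connected cavity $\cC$ of class $C^{2+\nu}$, $\nu>0$, and let $\cS=\cB\cup\ol\cC$. The cavity is filled with a compressible magnetohydrodynamic fluid, and no exterior force acts. We work in a frame attached to $\cB$, with origin at the center of mass of $\cB$. The model of Huang, M\'acha and Ne\v casov\'a \cite{HMN} then reads
\begin{equation}\label{sys}
\left.
\begin{aligned}
\rho_t+\diver(\rho\bv)&=0\\
(\rho\bu)_t+\diver(\rho\bv\otimes\bu)+\rho\bo\times\bu+\nabla p(\rho)&=\diver\big(S(\nabla\bu)+\mathbb T(\bb)\big)\\
\bb_t-\curl(\bv\times\bb)+\curl\curl\bb=0,\quad \diver\bb&=0
\end{aligned}\right\}
\end{equation}
in $(0,\infty)\times\cC$, together with
\begin{equation}\label{bc}
\bv=0,\qquad \bb\cdot\bm n=0,\qquad \curl\bb\times\bm n=0\qquad\text{on }\partial\cC,
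\end{equation}
\begin{equation}\label{body}
\bM'+\bo\times\bM=0,\quad \bM:=\bm I_c\bo+\int_\cC\rho\, x\times\bu,\qquad m_\cB\bxi+\int_\cC\rho\bu=0 .
\end{equation}
Here $\rho$, $\bu$, $\bb$ are the density, the velocity and the magnetic field. The body has velocity $\bU=\bo(t)\times x+\bxi(t)$, mass $m_\cB$ and inertia tensor $\bm I_c$, and $\bv=\bu-\bU$ is the relative velocity. The constitutive laws are
\begin{gather*}
p(\rho)=a\rho^\gamma,\qquad \mathbb T(\bb)=\bb\otimes\bb-\tfrac12|\bb|^2\mathbb I,\\
S(\nabla\bu)=\mu(\nabla\bu+\nabla\bu^\top)+(\lambda-\tfrac23\mu)\diver\bu\,\mathbb I,
\end{gather*}
with $a,\mu>0$, $\lambda\ge0$, $\gamma>1$. We write $P(\rho)=a\rho^\gamma/(\gamma-1)$. The induction equation agrees with that of \cite{HMN} because $\curl(\bU\times\bb)=\bo\times\bb-\bU\cdot\nabla\bb$.

The initial density $\rho_0$, momentum $\bq$ and magnetic field $\bb_0$ are assumed to satisfy
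\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\in L^\gamma(\cC),\quad m_\cF:=\int_\cC\rho_0>0,\quad \bq=\bo_0\times x+\bxi_0\text{ in }\cB,\quad \int_\cS\bq=0,\\
\bq=0\text{ where }\rho_0=0,\quad |\bq|^2/\rho_0\in L^1(\cC),\\
\bb_0\in L^2(\cC),\quad \int_\cC\bb_0\cdot\nabla\phi=0\ \text{ for all }\phi\in H^1(\cC).
\end{gathered}
\end{equation}

Weak solutions of the compressible Navier--Stokes equations were constructed by Lions \cite{Lions} for $\gamma\ge9/5$, and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} for $\gamma>3/2$. The latter range was carried over to magnetohydrodynamics in \cite{HW}, to a body with a fluid-filled cavity in \cite{GMN20}, and to \eqref{sys}--\eqref{body} in \cite[Theorem 1.2]{HMN}. It excludes air, for which $\gamma=7/5$. Two recent preprints go below $3/2$ for the Navier--Stokes equations alone. Hong, Peng and Zhu \cite{HPZ} reach $\gamma>4/3$ on the torus and announce the same range for bounded domains. Liu and Zhang \cite{LZ} reach $\gamma>9/8$ on $\R^3$. Both papers are built on determinant estimates in the spirit of Serre's compensated integrability \cite{Serre}.

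Concerning large times, Zhukovskii asserted that a viscous fluid in the cavity forces the whole system into a uniform rotation. For an incompressible fluid this holds for all weak solutions \cite{DGMZ,Galdi}. For a compressible fluid, Galdi, M\'acha and Ne\v casov\'a \cite{GMN19,GMN20} proved it for small smooth data, small Mach number, and under a condition on the mass distribution. They describe the case of general finite energy data as out of reach, because weak solutions are not known to become smooth. The terminal motion is not studied in \cite{HMN}.

This leads to two questions: \emph{does the coupled system have weak solutions for $\gamma\le3/2$, and does Zhukovskii's assertion hold for large data?} We proceed as follows.
\begin{itemize}
\item We prove an interior bound for $\rho|\bu|$ in $L^2_tH^{-\sigma}_x$ with $\sigma<1$. It is a local form of the momentum estimate of \cite{LZ}. It allows integrable forces, and it holds for every weak solution, uniformly in time.
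\item Interior compactness suffices for existence, because the equations of the body are linear in the momentum of the fluid. The same compactness, applied to time shifts of one solution, identifies its limit points.
\item The rotation acts on the density through nine moments only. Near a rotation without vacuum, this reduces the energy to an analytic function of finitely many variables whose gradient is controlled by the dissipation. The \L ojasiewicz inequality then gives convergence, and no regularity of the solution is needed.
\end{itemize}

The first result concerns existence.

\begin{theorem}\label{T1}
Let $\gamma>9/8$ and assume \eqref{data}. Then \eqref{sys}--\eqref{body} has a weak solution on $(0,\infty)$ in the sense of Definition \ref{def}. If $\gamma>3/2$, it satisfies the strong energy inequality \eqref{sei}.
\end{theorem}

A \emph{permanent rotation} is a triple $(\rho_s,\bo_s,\bxi_s)$ with $0\le\rho_s\in C(\ol\cC)$ such that, for $\bU_s=\bo_s\times x+\bxi_s$ and $\bM_s=\bm I_c\bo_s+\int_\cC\rho_s\,x\times\bU_s$,
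\begin{equation}\label{steady}
\nabla p(\rho_s)=\tfrac12\rho_s\nabla|\bU_s|^2\ \text{ in }\cC,\qquad m_\cB\bxi_s+\int_\cC\rho_s\bU_s=0,\qquad \bo_s\times\bM_s=0 .
\end{equation}
In such a state the body and the fluid rotate together about a central axis of inertia. Below, $\bM_0=\int_\cS x\times\bq$.

\begin{theorem}\label{T2}
Let $\gamma>9/8$, assume \eqref{data}, and let $(\rho,\bu,\bb)$ be any weak solution on $(0,\infty)$. As $t\to\infty$,
\[
\int_t^{t+1}\big(\|\bv\|_{H^1}^2+\|\bb\|_{H^1}^2\big)\to0,\qquad \bb(t)\rightharpoonup0\ \text{ in }L^2(\cC).
\]
The trajectory $(\rho,\bo,\bxi)(t)$ is relatively compact in $L^1(\cC)\times\R^6$. Its limit set as $t\to\infty$ is connected and consists of permanent rotations with $\int_\cC\rho_s=m_\cF$ and $|\bM_s|=|\bM_0|$.
\end{theorem}

If these permanent rotations form a countable set, the limit set is therefore a point. A symmetric body has continua of permanent rotations, and the last theorem covers this case too.

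\begin{theorem}\label{T3}
In Theorem \ref{T2}, let $\gamma>3/2$ and let the solution satisfy \eqref{sei}. Suppose that one limit point $(\rho_s,\bo_s,\bxi_s)$ has $\min_{\ol\cC}\rho_s>0$. Then, as $t\to\infty$ outside a null set,
\[
\|\rho(t)-\rho_s\|_{L^\gamma}+|\bo(t)-\bo_s|+|\bxi(t)-\bxi_s|+\|\sqrt\rho\,\bv(t)\|_{L^2}+\|\bb(t)\|_{L^2}\to0 .
\]
The condition on $\rho_s$ holds automatically if
\begin{equation}\label{novac}
|\bM_0|^2(\operatorname{diam}\cS)^2<2\lambda_c^2\,P'\big(m_\cF/|\cC|\big),
\end{equation}
where $\lambda_c$ is the least eigenvalue of $\bm I_c$.
\end{theorem}

\begin{remark}\
\begin{itemize}
\item Condition \eqref{novac} involves only conserved quantities. The initial energy is arbitrary, and $\rho_0$ may vanish or be unbounded. Theorems \ref{T2} and \ref{T3} appear to be new also for $\bb\equiv0$.
\item If the body is held fixed, the proof of Theorem \ref{T1} gives weak solutions of the compressible Navier--Stokes and magnetohydrodynamic equations in $\cC$, with the no-slip condition, for $\gamma>9/8$.
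\item The exponent $9/8$ is that of Liu and Zhang \cite{LZ}, and we do not lower it. The idea of combining a projected determinant estimate with a compactness argument based on a negative Sobolev bound for the momentum is also theirs. Existence for $1<\gamma\le9/8$ remains open. We also do not know whether the limit set is always a point when all its elements contain vacuum, or when $\gamma\le3/2$.
\end{itemize}
\end{remark}

\subsection{Notations}
We write $X\lesssim Y$ for $X\le CY$, and $B_L$ for the ball of radius $L$ about the origin. In $\cB$ we set $\bu=\bU$ and $\bv=0$. The function $\rho_\cS$ equals $\rho$ in $\cC$ and $1$ in $\cB$. In $\cC$ we put $\bmm=\rho\bu$. Other functions on $\cC$ are extended by zero. A bar denotes a weak limit.

Fix a radial mollifier $\eta=\eta_0^2$ with $\eta_0\in C_c^\infty(B_1)$, and let $\eta_r=r^{-3}\eta(\cdot/r)$. Convolutions act in $x$. We put $T_k(z)=kT(z/k)$, where $T$ is smooth and concave, $T(z)=z$ for $z\le1$, and $T(z)=2$ for $z\ge3$. Finally, $\cA=\nabla\Delta^{-1}$ and $\cR=\nabla\nabla\Delta^{-1}$ on $\R^3$.

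Section 2 contains the momentum estimate. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5.

\section{Estimate of the Momentum}

This section does not involve the body or the magnetic field.

\begin{proposition}\label{key}
Let $1<\gamma\le2$ and $\sigma>11/(8\gamma+2)$. Let $\rho\ge0$, $\bu$, $\Pi\ge a\rho^\gamma$, $g$, $\bm f$, $\Sigma$ be measurable on $\R\times\R^3$ and vanish for $|t|+|x|\ge L$. Assume that
\[
\rho_t+\diver(\rho\bu)=g,\qquad (\rho\bu)_t+\diver(\rho\bu\otimes\bu)+\nabla\Pi=\diver\Sigma+\bm f
\]
in $\mathcal D'(\R^4)$, and that
\[
\esssup_t\int\big(\rho+\rho|\bu|^2+\Pi+|g|\big)\,dx+\|\bm f\|_{L^1(\R^4)}+\|\Sigma\|_{L^2(\R^4)}\le L.
\]
Then $\big\|\rho|\bu|\big\|_{L^2(\R;H^{-\sigma}(\R^3))}\le C(a,\gamma,\sigma,L)$.
\end{proposition}

Note that $11/(8\gamma+2)<1$ exactly when $\gamma>9/8$. The estimate in \cite{LZ} is stated for the signed momentum and has the additional restriction $\sigma>11/12$.

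We need two lemmas. The first is Serre's inequality \cite{Serre} with an additional source in divergence form.

\begin{lemma}\label{CI}
Let $A,\Sigma$ be matrix fields in $C_c^\infty(B_L)$, with $A$ symmetric and positive semidefinite, and let $\diver A=\diver\Sigma+\bm h$. For $0<\kappa<1/2$,
\[
\Big(\int(\det A)^{1/2}\Big)^{2/3}\le C(\kappa,L)\big(\|\bm h\|_{L^1}+\|\Sigma\|_{\dot H^{1/2+\kappa}}\big).
\]
\end{lemma}

\begin{proof}
We may assume $J=\int(\det A)^{1/2}>0$. Put $F=|B_1|J^{-1}(\det A)^{1/2}$ and transport $F\,dx$ to Lebesgue measure on $B_1$. By the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Villani}, there is a convex $\psi$ on $\R^3$ with $|\nabla\psi|\le1$ whose pointwise Hessian has determinant $F$ a.e.\ on $\{F>0\}$. The distributional Hessian $D^2\psi$ is a positive semidefinite matrix of measures, and its absolutely continuous part is the pointwise Hessian. The arithmetic--geometric mean inequality gives
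\[
3|B_1|^{1/3}J^{2/3}=3\int(F\det A)^{1/3}\le\langle D^2\psi,A\rangle=\langle D^2\psi,\Sigma\rangle-\int\bm h\cdot\nabla\psi .
\]
Testing $\Delta\psi$ with a cutoff function shows that its mass in any ball of radius $s$ is at most $Cs^2$. Let $\tau$ be an entry of $D^2\psi$ restricted to $B_L$. Since $|\tau|\le\Delta\psi$,
\[
\int|\hat\tau(k)|^2|k|^{-1-2\kappa}\,dk=c_\kappa\iint\frac{d\tau(x)\,d\tau(y)}{|x-y|^{2-2\kappa}}\le C(\kappa,L).
\]
Hence $|\langle D^2\psi,\Sigma\rangle|\le C\|\Sigma\|_{\dot H^{1/2+\kappa}}$.
\end{proof}

For $V\in\R^3$ put $X_VF(x)=\int_\R F(t,x+tV)\,dt$. The second lemma is a dual form of the averaging lemma of \cite{GLPS}.

\begin{lemma}\label{av}
If $\Sigma\in L^2(\R^4)$ has compact support, there is $V\in B_1$ such that $\|X_V\Sigma\|_{\dot H^{1/2}}\lesssim\|\Sigma\|_{L^2}$.
\end{lemma}

\begin{proof}
The Fourier transform of $X_V\Sigma$ is $\hat\Sigma(-V\cdot k,k)$, and
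\[
\int_{B_1}|\hat\Sigma(-V\cdot k,k)|^2\,dV\le\frac{\pi}{|k|}\int_\R|\hat\Sigma(s,k)|^2\,ds .
\]
Multiply by $|k|$ and integrate in $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take $V$ from Lemma \ref{av} and put $\bw=\bu-V$. Then
\begin{equation}\label{gal}
\begin{gathered}
(\partial_t+V\cdot\nabla)\rho+\diver(\rho\bw)=g,\\
(\partial_t+V\cdot\nabla)(\rho\bw)+\diver(\rho\bw\otimes\bw+\Pi\mathbb I)=\diver\Sigma+\bm f-gV .
\end{gathered}
\end{equation}
For $0<r\le1$ define
\[
\varrho=\rho*\eta_r,\qquad e=(\rho|\bw|^2+\Pi)*\eta_r,\qquad \mathcal P=X_V(\Pi*\eta_r),\qquad \mathcal E=X_Ve .
\]
We have $e\lesssim r^{-3}$ and $\int\mathcal E\lesssim1$. By Jensen's inequality, $\Pi*\eta_r\ge a\varrho^\gamma$.

\emph{Step 1: integration along lines.} The operator $X_V$ annihilates $\partial_t+V\cdot\nabla$. Hence $A=X_V(\rho\bw\otimes\bw+\Pi\mathbb I)*\eta_r$ satisfies
\[
\diver A=\diver(X_V\Sigma*\eta_r)+X_V(\bm f-gV)*\eta_r .
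\]
The matrix $A-\mathcal P\mathbb I$ is positive semidefinite with trace $\mathcal E-\mathcal P$, so $\det A\ge\mathcal P^2\mathcal E$. Also $\|X_V\Sigma*\eta_r\|_{\dot H^{1/2+\kappa}}\lesssim r^{-\kappa}$. By Lemma \ref{CI}, for every $\varepsilon>0$,
\begin{equation}\label{PE}
\int\mathcal P\,\mathcal E^{1/2}\,dx\lesssim r^{-\varepsilon}.
\end{equation}

\emph{Step 2: one line.} The function $\varrho$ is Lipschitz in $(t,x)$ and has compact support. Since $|\nabla\eta_r|\lesssim r^{-5/2}\eta_r^{1/2}$, the first equation in \eqref{gal} and the Cauchy--Schwarz inequality give
\[
|(\partial_t+V\cdot\nabla)\varrho|\lesssim r^{-5/2}\varrho^{1/2}+r^{-3}.
\]
Let $R=R(x)$ be the maximum of $\varrho$ on the line $t\mapsto(t,x+tV)$, and let $R_0=r^{-11/(4\gamma+1)}$. Note that $R_0\ge r^{-1}$.

Suppose that $R\ge R_0$. The derivative of $\varrho$ along the line is then $O(r^{-5/2}R^{1/2})$. Thus $\varrho\ge R/2$ during a time at least $cr^{5/2}R^{1/2}$, and
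\[
\mathcal P\gtrsim r^{5/2}R^{\gamma+1/2}.
\]
Since $\gamma\le2$, we also have $X_V(\varrho^2e)\lesssim r^{-3}R^{2-\gamma}\mathcal P$. Therefore
\[
X_V(\varrho e)\lesssim\big(r^{-3}R^{2-\gamma}\mathcal P\big)^{1/2}\mathcal E^{1/2}\lesssim r^{-11/4}R^{3/4-\gamma}\,\mathcal P\mathcal E^{1/2}\le R_0\,\mathcal P\mathcal E^{1/2}.
\]
If $R<R_0$, then $X_V(\varrho e)\le R_0\mathcal E$. Integrating in $x$ and using \eqref{PE}, we obtain $\iint\varrho e\lesssim R_0r^{-\varepsilon}$.

\emph{Step 3: conclusion.} Let $N=\rho|\bu|$. Then
\[
(N*\eta_r)^2\le\varrho\,\big((\rho|\bu|^2)*\eta_r\big)\lesssim\varrho e+\varrho^2\lesssim\varrho e+\varrho .
\]
Hence $\|N*\eta_r\|_{L^2(\R^4)}^2\lesssim r^{-11/(4\gamma+1)-\varepsilon}$. Plancherel's theorem gives
\[
\|N\|^2_{L^2H^{-\sigma}}\lesssim\int_0^1r^{2\sigma-1}\|N*\eta_r\|_{L^2(\R^4)}^2\,dr,
\]
and the integral is bounded if $\varepsilon$ is small.
\end{proof}

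\section{Existence of Weak Solutions to the Coupled System}

The energy and the dissipation are
\[
\sE=\int_\cS\tfrac12\rho_\cS|\bu|^2+\int_\cC\big(P(\rho)+\tfrac12|\bb|^2\big),\qquad \sD=\int_\cC\big(S(\nabla\bv):\nabla\bv+|\curl\bb|^2\big).
\]

\begin{definition}\label{def}
A triple $(\rho,\bu,\bb)$ is a weak solution on $(0,T)$ if the following conditions hold.
\begin{enumerate}
\item[(i)] $0\le\rho\in C_w([0,T];L^\gamma)$, $\bmm\in C_w([0,T];L^{2\gamma/(\gamma+1)})$, $\sqrt\rho\,\bu\in L^\infty(0,T;L^2)$, $\bv\in L^2(0,T;H^1_0)$, $\bo,\bxi\in C[0,T]$, and $\bb\in C_w([0,T];L^2)\cap L^2(0,T;H^1)$ with $\diver\bb=0$, $\bb\cdot\bm n=0$.
\item[(ii)] For $Z(\rho)=\rho$, and for all $Z\in C^1[0,\infty)$ with $Z'$ of compact support,
\[
\iint\Big(Z(\rho)(\phi_t+\bv\cdot\nabla\phi)+\big(Z(\rho)-\rho Z'(\rho)\big)\phi\diver\bv\Big)=-\int_\cC Z(\rho_0)\phi(0)
\]
for all $\phi\in C_c^\infty([0,T)\times\ol\cC)$.
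\item[(iii)] Let $\bphi=\bm l(t)\times x+\bm k(t)+\bpsi$, where $\bm l,\bm k\in C_c^1[0,T)$, and $\bpsi\in C^1_c([0,T)\times\ol\cC)$ vanishes on $\partial\cC$. Then
\begin{multline*}
\int_0^T\!\!\int_\cS\rho_\cS\big(\bu\cdot(\bphi_t+\bv\cdot\nabla\bphi)-(\bo\times\bu)\cdot\bphi\big)\\
+\int_0^T\!\!\int_\cC\big(p(\rho)\mathbb I-S(\nabla\bu)-\mathbb T(\bb)\big):\nabla\bphi=-\int_\cS\bq\cdot\bphi(0).
\end{multline*}
\item[(iv)] For all $\bphi\in C_c^\infty([0,T)\times\ol\cC)$,
\[
\iint\big(\bb\cdot\bphi_t+(\bv\times\bb-\curl\bb)\cdot\curl\bphi\big)=-\int_\cC\bb_0\cdot\bphi(0).
\]
\item[(v)] $\sE(t)+\int_0^t\sD\le\sE_0$ for a.e.\ $t$, where $\sE_0$ is the energy of the data.
\end{enumerate}
A weak solution on $(0,\infty)$ is one that is a weak solution on every $(0,T)$. The strong energy inequality is
\begin{equation}\label{sei}
\sE'+\sD\le0\quad\text{in }\mathcal D'(0,\infty).
\end{equation}
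\end{definition}

This is the notion of \cite[Definition 4.1]{HMN}, with two adjustments. The magnetic terms are written with $\mathbb T(\bb)$ and $\bv\times\bb$, so that the boundary contributions agree with \eqref{bc}--\eqref{body}. Since vacuum is allowed, we bound $\sqrt\rho\,\bu$ in $L^\infty L^2$ rather than $\bu$.

We record three consequences of the definition.

First, $\|\bv\|_{H^1}^2+\|\bb\|_{H^1}^2\lesssim\sD$, because $\bv=0$ on $\partial\cC$ and $\cC$ is simply connected. Also $|\bo|^2+|\bxi|^2\lesssim\sE$.

Second, each $T_k(\rho)$ is a bounded solution of a transport equation with source in $L^2$. By \cite{DL} it lies in $C([0,T];L^1)$, and hence so does $\rho$.

Third, take $\bpsi=0$ in (iii) and use $\bv\times\bmm=-\bU\times\bmm$. With $\bm L=m_\cB\bxi+\int_\cC\bmm$ we obtain
\begin{equation}\label{ode}
\bm L'+\bo\times\bm L=0,\qquad \bM'+\bo\times\bM+\bxi\times\bm L=0 .
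\end{equation}
Under \eqref{data} this gives \eqref{body} and $|\bM|=|\bM_0|$. Conversely, (iii) follows from \eqref{ode}, with its initial values, and from (iii) for $\bphi\in C_c^\infty([0,T)\times\cC)$. Indeed, if $\bpsi$ is cut off at distance $\varepsilon$ from $\partial\cC$, its gradient stays bounded and converges a.e., and all coefficients in (iii) are integrable.

\subsection{Faedo--Galerkin approximation}
Fix $\beta=\gamma+8$. For $\delta\ge0$, the \emph{$\delta$-problem} is obtained by replacing $p$ with $\Pi=p(\rho)+\delta\rho^\beta$ and $P$ with $P_\delta=P+\delta\rho^\beta/(\beta-1)$.

\begin{proposition}\label{approx}
Let $\gamma>1$ and $\delta>0$. Let $\rho_0$ be smooth, positive, and constant near $\partial\cC$. Let $\bq\in L^2(\cS)$ be a rigid field in $\cB$, and let $\bb_0$ be as in \eqref{data}. Then the $\delta$-problem has a weak solution on $(0,\infty)$ satisfying \eqref{sei}.
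\end{proposition}

This is the intermediate level of the scheme of \cite[Sections 2--3]{FNP}, which was adapted to the coupled system in \cite[Section 3]{GMN20} and \cite[Proposition 4.1]{HMN}. These papers assume $\gamma>3/2$ throughout. We recall the construction to show that this assumption plays no role while $\delta>0$.

\begin{proof}
Choose increasing finite-dimensional spaces $X_N\subset C_c^\infty(\cC)$ whose union approximates every field in $C_c^\infty(\cC)$ in the $C^1$ norm. Choose increasing finite-dimensional spaces $Z_N$ with dense union in $\{\bb\in H^1:\diver\bb=0,\ \bb\cdot\bm n=0\}$. We seek $\bv(t)\in X_N$, a rigid field $\bU(t)$, and $\bb(t)\in Z_N$. The density solves
\[
\rho_t+\diver(\rho\bv)=\epsilon\Delta\rho,\qquad \partial_{\bm n}\rho=0 .
\]
We impose (iv) on $Z_N$. We impose (iii) for $\bpsi$ with values in $X_N$, after adding $-\epsilon\iint(\nabla\rho\cdot\nabla\bu)\cdot\bphi$ to its left side. Since $\rho>0$, the mass matrix is invertible, and the contraction argument of \cite[Section 2]{FNP} gives a local solution. On testing with $\bu$ and $\bb$, the term with $\bo\times\bu$ vanishes and the two magnetic coupling terms cancel. This gives
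\[
\sE'+\sD+\epsilon\int_\cC P_\delta''(\rho)|\nabla\rho|^2=0,
\]
so the solution is global.

The limits $N\to\infty$ and then $\epsilon\to0$ are taken as in \cite[Sections 2--3]{FNP}. All integrability used there, including the $L^{\beta+1}$ bound for the density and the effective flux identity, comes from $\delta\rho^\beta$. The term $a\rho^\gamma$ enters only through its monotonicity and through $\rho^\gamma\le1+\rho^\beta$. The additional unknowns are compact. The rigid test functions give uniform convergence of $\bo$ and $\bxi$, and (iv) gives strong convergence of $\bb$ in $L^2L^2$. The additional force $\curl\bb\times\bb-\bo\times\bmm$ is bounded in $L^1$ and converges in distributions. In the flux identity it is paired with potentials that converge uniformly. Finally, $\rho\in L^2$, so the continuity equation is renormalized \cite{DL}.
\end{proof}

\subsection{Compactness}
From now on $\gamma>9/8$. Fix $\sigma\in(0,1)$ with $\sigma>11/(8\gamma+2)$ if $\gamma\le2$, and $\sigma=3/4$ if $\gamma>2$. We consider triples satisfying (i)--(iv) for a $\delta$-problem, $0\le\delta\le1$, together with
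\begin{equation}\label{bound}
\esssup_{(0,T)}\sE+\int_0^T\sD\le E_* .
\end{equation}
Constants may depend on $T$ and $E_*$, but not on $\delta$. In $\cC$ the momentum equation reads
\begin{equation}\label{mom}
\bmm_t+\diver(\bv\otimes\bmm)+\nabla\Pi=\diver S(\nabla\bv)+\bm F,\qquad \bm F=\curl\bb\times\bb-\bo\times\bmm,
\end{equation}
and $\bm F$ is bounded in $L^1$.

\begin{lemma}\label{trace}
For every compact $K\subset(0,T)\times\cC$ and every $w\in L^2(0,T;H^\sigma(\R^3))$,
\begin{equation}\label{tr}
\iint_K|\bmm|\,|w|\le C_K\|w\|_{L^2H^\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
For $\gamma>2$ this follows from $\bmm\in L^\infty L^{4/3}$ and $H^{3/4}\subset L^4$.

Let $\gamma\le2$. Take $\zeta\in C_c^\infty((0,T)\times\cC)$ with $0\le\zeta\le1$ and $\zeta=1$ on $K$. The quantities $\zeta\rho$, $\zeta\bmm$, $\zeta\Pi$, $\zeta S$ satisfy the continuity and momentum equations with the sources
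\[
g=\rho(\zeta_t+\bv\cdot\nabla\zeta),\qquad \bm f=\zeta\curl\bb\times\bb+(\zeta_t+\bv\cdot\nabla\zeta)\bmm+\Pi\nabla\zeta-S\nabla\zeta .
\]
These are bounded in $L^\infty L^1$ and $L^1$, respectively. Moreover $\zeta\Pi\ge a(\zeta\rho)^\gamma$.

Return to the inertial frame by $y=Q(t)x+y_c(t)$, where $Q'x=Q(\bo\times x)$, $Q(0)=\mathbb I$, $y_c'=Q\bxi$, $y_c(0)=0$. This change of variables is $C^1$ in time. For $\bphi(t,x)=Q^\top\bm\Phi(t,y)$ we have
\[
\bphi_t+\bv\cdot\nabla\bphi+\bo\times\bphi=Q^\top\big(\bm\Phi_t+Q\bu\cdot\nabla_y\bm\Phi\big).
\]
Thus the transformed quantities, with velocity $Q\bu$ and $\Sigma=\zeta QSQ^\top$, satisfy the hypotheses of Proposition \ref{key}. Rigid motions preserve Sobolev norms, so $\zeta|\bmm|$ is bounded in $L^2H^{-\sigma}$. This gives \eqref{tr}, because the Bessel kernel is positive.
\end{proof}

Fix $s>3$ with $\sigma<1-3/s$, and let $1/q=1/2+1/s$. Then $W^{1,q}(\R^3)\subset H^{1-3/s}(\R^3)$. Put $[\cR,\bv]B=\cR(B\bv)-(\cR B)\bv$. The Calder\'on--Coifman--Meyer commutator estimate \cite{CM} states that
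\begin{equation}\label{comm}
\|[\cR,\bv]B\|_{W^{1,q}(\R^3)}\lesssim\|\bv\|_{H^1(\R^3)}\|B\|_{L^s(\R^3)} .
\end{equation}
Let $\bar\mu=\lambda+\frac43\mu$.

\begin{lemma}\label{flux}
Let \eqref{mom} and \eqref{tr} hold with $\bmm\in L^\infty L^1$, $\bv\in L^2H_0^1$, and some $\Pi,\bm F$, where $\bv\otimes\bmm$, $\Pi$, $\bm F$ are integrable. Let $B\in L^\infty$ and $h\in L^2$ vanish outside $\cC$ and satisfy $B_t+\diver(B\bv)=h$ in $\mathcal D'((0,T)\times\R^3)$. Then, for $\zeta\in C_c^\infty((0,T)\times\cC)$,
\begin{equation}\label{fluxid}
\begin{aligned}
\iint\zeta(\Pi-\bar\mu\diver\bv)B={}&\iint\zeta\,\bmm\cdot\big([\cR,\bv]B-\cA h\big)+2\mu\iint\big(B\bv-(\cR B)\bv\big)\cdot\nabla\zeta\\
&-\iint\big((\zeta_t+\bv\cdot\nabla\zeta)\bmm+\Pi\nabla\zeta-S\nabla\zeta+\zeta\bm F\big)\cdot\cA B .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The function $B^\varepsilon=B*\eta_\varepsilon$ satisfies $B^\varepsilon_t+\diver(B^\varepsilon\bv)=h^\varepsilon$, where $h^\varepsilon\to h$ in $L^2L^q$ by the commutator lemma of \cite{DL}. Test \eqref{mom} with $\zeta\cA B^\varepsilon$. Use $\partial_t\cA B^\varepsilon=\cA h^\varepsilon-\cR(B^\varepsilon\bv)$ and
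\[
\int\zeta S(\nabla\bv):\cR B^\varepsilon=\bar\mu\int\zeta B^\varepsilon\diver\bv+2\mu\int\big(B^\varepsilon\bv-(\cR B^\varepsilon)\bv\big)\cdot\nabla\zeta .
\]
This gives \eqref{fluxid} for $B^\varepsilon,h^\varepsilon$. As $\varepsilon\to0$, the first term on the right converges by \eqref{tr} and \eqref{comm}. The other terms converge by dominated convergence and the $L^s$ boundedness of $\cR$.
\end{proof}

The proof of the next proposition follows the scheme of \cite{FNP} and \cite[Section 2]{LZ}.

\begin{proposition}\label{comp}
Let $(\rho_n,\bu_n,\bb_n)$ satisfy \textup{(i)--(iv)} for the $\delta_n$-problem and \eqref{bound}, where $0\le\delta_n\to0$. Suppose that either
\begin{enumerate}
\item[(a)] $\rho_n(0)$ converges in $L^1(\cC)$, or
\item[(b)] $\diver\bv_n\to0$ in $L^2((0,T)\times\cC)$.
\end{enumerate}
Then a subsequence converges weakly, in the spaces of \textup{(i)}, to a triple satisfying \textup{(i)}, \textup{(iii)}, \textup{(iv)} and the continuity equation with $\delta=0$. In case \textup{(a)} the limit satisfies all of \textup{(ii)}. Moreover $\rho_n\to\rho$ in $L^1((0,T)\times\cC)$, and $\Pi_n$ is uniformly integrable on compact subsets of $(0,T)\times\cC$.
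\end{proposition}

\begin{proof}
\emph{Step 1: weak limits.} The equations bound the time derivatives in negative Sobolev spaces. Along a subsequence,
\begin{gather*}
\rho_n\to\rho\text{ in }C_wL^\gamma,\qquad \bmm_n\to\bmm\text{ in }C_wL^{2\gamma/(\gamma+1)},\qquad \bv_n\rightharpoonup\bv\text{ in }L^2H_0^1,\\
\bb_n\to\bb\text{ in }C_wL^2\text{ and in }L^2L^2,\qquad \bb_n\rightharpoonup\bb\text{ in }L^2H^1 .
\end{gather*}
By \eqref{ode}, $\bm L_n$ and $\bM_n$ converge uniformly, and hence so do $\bxi_n$ and $\bo_n$. We can therefore pass to the limit in \eqref{ode}, in (iv), and in $\bm F_n$.

For each $k$, we have $T_k(\rho_n)\to\ol{T_k}$ in $C_wL^s$, and hence strongly in $L^2H^{-1}(\R^3)$. So $T_k(\rho_n)\bu_n\rightharpoonup\ol{T_k}\bu$. Uniformly in $n$ and $t$,
\[
\|\rho_n-T_k(\rho_n)\|_{L^1}\lesssim k^{1-\gamma},\qquad \|(\rho_n-T_k(\rho_n))\bu_n\|_{L^1}\lesssim k^{(1-\gamma)/2}.
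\]
Letting $k\to\infty$ gives $\bmm=\rho\bu$. By lower semicontinuity, the limit satisfies \eqref{bound} and \eqref{tr}.

\emph{Step 2: products with the momentum.} We claim that, for $\zeta\in C_c^\infty((0,T)\times\cC)$,
\begin{equation}\label{prod}
w_n\rightharpoonup w\ \text{ in }L^2W^{1,q}_{\rm loc}\quad\Longrightarrow\quad\iint\zeta\bmm_nw_n\to\iint\zeta\bmm w .
\end{equation}
After a cutoff, $w_n$ is bounded in $L^2H^{1-3/s}$. By \eqref{tr}, replacing $w_n$ with $w_n*\eta_\varepsilon$ causes an error $O(\varepsilon^{1-3/s-\sigma})$, uniformly in $n$. For fixed $\varepsilon$, the functions $(\zeta\bmm_n)*\eta_\varepsilon$ converge strongly in $L^2$. This proves \eqref{prod}. In particular $\bv_n\otimes\bmm_n\to\bv\otimes\bmm$ in distributions.

\emph{Step 3: the pressure.} Let $\theta=\gamma/s$ and apply Lemma \ref{flux} to $B=(1+T_k(\rho_n))^\theta-1$. Uniformly in $n$ and $k$, the function $B$ is bounded in $L^\infty L^s$ and $h$ is bounded in $L^2L^q$. So $\cA B$ is bounded, and $\cA h$ and $[\cR,\bv_n]B$ are bounded in $L^2W^{1,q}_{\rm loc}$. By \eqref{tr}, the right side of \eqref{fluxid} is bounded. Letting $k\to\infty$ gives
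\[
\iint_K\Pi_n\rho_n^\theta\le C_K\qquad\text{for compact }K\subset(0,T)\times\cC .
\]
Thus $\Pi_n$ is locally uniformly integrable, $\delta_n\rho_n^\beta\to0$ in $L^1_{\rm loc}$, and $\Pi_n\rightharpoonup\ol p$ in $L^1_{\rm loc}$. Here $p(\rho)\le\ol p\in L^\infty L^1$. The convective and pressure terms are bounded in $L^\infty L^1$, so times near $0$ contribute little. Hence (iii) holds, with $\ol p$ in place of $p(\rho)$, for $\bphi\in C_c^\infty([0,T)\times\cC)$. Together with \eqref{ode}, this gives it for all test functions.

\emph{Step 4: the effective viscous flux.} Apply Lemma \ref{flux} to
\[
B_n=T_k(\rho_n),\qquad h_n=\big(T_k(\rho_n)-\rho_nT_k'(\rho_n)\big)\diver\bv_n .
\]
Apply it also to the limit equation, with $\ol{T_k}$ and the weak limit $\ol h_k$ of $h_n$. We have $\cA B_n\to\cA\ol{T_k}$ locally uniformly, and $\cR B_n\to\cR\ol{T_k}$ in $L^2H^{-1}$. Therefore $[\cR,\bv_n]B_n\to[\cR,\bv]\ol{T_k}$ in distributions, and by \eqref{comm} weakly in $L^2W^{1,q}$. By \eqref{prod}, the right sides of \eqref{fluxid} converge to the right side for the limit. Hence, a.e.\ in $(0,T)\times\cC$,
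\[
\ol{p\,T_k}-\ol p\,\ol{T_k}=\bar\mu D_k,\qquad D_k:=\ol{T_k\diver\bv}-\ol{T_k}\diver\bv .
\]
Put $\Delta_{n,k}=T_k(\rho_n)-T_k(\rho)$. Then $a|\Delta_{n,k}|^{\gamma+1}\le(p(\rho_n)-p(\rho))\Delta_{n,k}$. The weak limit of the right side is
\[
\bar\mu D_k-(\ol p-p(\rho))(T_k(\rho)-\ol{T_k})\le\bar\mu D_k ,
\]
because $p$ is convex and $T_k$ is concave. So $D_k\ge0$. Since $\Delta_{n,k}$ is bounded for fixed $k$, we may integrate up to the boundary:
\begin{equation}\label{osc}
\limsup_n\|\Delta_{n,k}\|_{L^{\gamma+1}}^{\gamma+1}\lesssim\iint D_k\lesssim\limsup_n\|\Delta_{n,k}\|_{L^2}\|\diver\bv_n\|_{L^2}.
\end{equation}
In case (b) this gives $\rho_n\to\rho$ in $L^1$, so $\ol p=p(\rho)$ and the proof is complete.

\emph{Step 5: case} (a). By \eqref{osc}, $\limsup_n\|\Delta_{n,k}\|_{L^{\gamma+1}}$ is bounded independently of $k$. Let $Z$ be as in (ii), with $Z'=0$ on $[z_0,\infty)$. By \cite{DL}, $Z(\ol{T_k})$ satisfies the renormalized equation with the additional source $Z'(\ol{T_k})\ol h_k$. On $Q_k=\{\ol{T_k}\le z_0\}$,
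\[
\|\ol h_k\|_{L^1(Q_k)}\lesssim\limsup_n\|T_k(\rho_n)\mathbf 1_{\rho_n\ge k}\|_{L^2(Q_k)} .
\]
The function on the right is $O(k^{1-\gamma})$ in $L^1$. Its norm in $L^{\gamma+1}(Q_k)$ has upper limit bounded independently of $k$, and $\gamma+1>2$. So the additional source tends to zero in $L^1$ as $k\to\infty$, and $\rho$ satisfies (ii). The same interpolation gives $T_k(\rho)-\ol{T_k}\to0$ in $L^2$.

Let $L_k(z)=z\int_1^zT_k(y)y^{-2}\,dy$. This function is affine for $z\ge3k$ and satisfies $zL_k'-L_k=T_k$. After a regularization at $z=0$, it is admissible in (ii) with $\phi$ independent of $x$. Subtracting the identities for $\rho_n$ and $\rho$ gives, for each $\tau$,
\[
\lim_n\int_\cC\big(L_k(\rho_n)-L_k(\rho)\big)(\tau)=\int_0^\tau\!\!\int_\cC\Big(\big(T_k(\rho)-\ol{T_k}\big)\diver\bv-D_k\Big).
\]
Letting $k\to\infty$ yields $\limsup_n\int\rho_n\log\rho_n(\tau)\le\int\rho\log\rho(\tau)$. By strict convexity, $\rho_n(\tau)\to\rho(\tau)$ in $L^1$. Hence $\ol p=p(\rho)$.
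\end{proof}

For $\gamma>3/2$ the pressure is also controlled near the boundary. We use the test function of Feireisl and Petzeltov\'a \cite{FP00}. Let $d=\operatorname{dist}(\cdot,\partial\cC)$.

\begin{lemma}\label{bdry}
If $\gamma>3/2$, there is $\alpha>0$ such that $\int_J\int_\cC\Pi\,d^{-\alpha}\le C_J$ for every compact $J\subset(0,T)$.
\end{lemma}

\begin{proof}
Choose $q_1>3$ with $1/\gamma+1/3+1/q_1\le1$, and let $0<\alpha<1/q_1$. Near $\partial\cC$ put $\bpsi_\varepsilon=((d+\varepsilon)^{1-\alpha}-\varepsilon^{1-\alpha})\nabla d$, and cut it off in the interior. These fields are $C^1$, vanish on $\partial\cC$, and are bounded in $W^{1,q_1}$. They satisfy $\diver\bpsi_\varepsilon\ge(1-\alpha)(d+\varepsilon)^{-\alpha}-C$. Use $\chi(t)\bpsi_\varepsilon$ in (iii), with a time cutoff $\chi\ge0$. The convective term is bounded by $\int\|\rho\|_{L^\gamma}\|\bu\|_{L^6}\|\bv\|_{L^6}\|\nabla\bpsi_\varepsilon\|_{L^{q_1}}\,dt$. The remaining terms, other than the pressure, are bounded by \eqref{bound}. Now let $\varepsilon\to0$.
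\end{proof}

\subsection{Artificial pressure $\delta\to0$}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $\rho_{0,\delta}$ as in Proposition \ref{approx}, with $\rho_{0,\delta}\to\rho_0$ in $L^\gamma$ and $\delta\int\rho_{0,\delta}^\beta\to0$. Let $\bq_\delta=\bq$ in $\cB$. In $\cC$ let $\bq_\delta=\bq\sqrt{\rho_{0,\delta}/\rho_0}$ where $\rho_0>0$, and $\bq_\delta=0$ elsewhere. Then $\bq_\delta\to\bq$ in $L^1$, and the initial energies converge to $\sE_0$.

Apply Proposition \ref{comp}(a) to the solutions from Proposition \ref{approx}, and take a diagonal sequence in $T$. The limit satisfies (i)--(iv), and (v) follows by lower semicontinuity.

Let $\gamma>3/2$. By Proposition \ref{comp} and Lemma \ref{bdry}, $\int_\cC P_\delta(\rho_\delta)\to\int_\cC P(\rho)$ in $L^1_{\rm loc}(0,\infty)$. The kinetic energy density converges in the interior by \eqref{prod}. Its integral over a thin boundary layer is uniformly small, by H\"older's inequality with $\rho_\delta\in L^\infty L^\gamma$ and $\bu_\delta\in L^2L^6$. Thus the total energies converge in $\mathcal D'(0,\infty)$, and \eqref{sei} passes to the limit.
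\end{proof}

\section{Approach to the Set of Permanent Rotations}

We use time shifts, as Feireisl and Petzeltov\'a \cite{FP99} did for a fixed container.

\begin{proof}[Proof of Theorem \ref{T2}]
By (v), $\sE$ is bounded and $\int_0^\infty\sD<\infty$. This gives the first assertion. Let $t_n\to\infty$ and consider the shifts $(\rho,\bu,\bb)(t_n+\cdot)$ on $(-1,1)$. They satisfy \eqref{bound} uniformly, and $\bv_n,\bb_n\to0$ in $L^2H^1$. So Proposition \ref{comp}(b) applies.

The limit has $\bv=0$ and $\bb=0$; in particular $\bb(t_n)\rightharpoonup0$. Its density $\rho_s$ is independent of time and has mass $m_\cF$. Let $\bU=\bo\times x+\bxi$ now denote its velocity. Integrate the momentum equation over $(t',t'')$ and use $\bo\times\bU=-\frac12\nabla|\bU|^2$. This gives
\[
\nabla p(\rho_s)=\rho_s\bm G,\qquad \bm G=\frac{1}{t''-t'}\Big(\bU(t')-\bU(t'')+\frac12\int_{t'}^{t''}\nabla|\bU|^2\,dt\Big).
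\]
The field $\bm G$ is affine in $x$. Hence $(p(\rho_s)+\varepsilon)^{1-1/\gamma}$ has a gradient bounded independently of $\varepsilon$. It follows that $P'(\rho_s)$ is Lipschitz, and $\nabla P'(\rho_s)=\bm G$ on the nonempty open set $\{\rho_s>0\}$. On that set,
\[
0=\curl\bm G=\frac{2(\bo(t')-\bo(t''))}{t''-t'} .
\]
So $\bo$ is constant. By \eqref{body}, $(m_\cB+m_\cF)\bxi=-\bo\times\int_\cC\rho_sx$ is constant too. Therefore $\bM$ is constant and $\bo\times\bM=0$. The limit is thus a permanent rotation, and $|\bM_s|=|\bM_0|$.

It remains to prove strong convergence at the times $t_n$. Use (ii) with $Z=T_k$ and $Z=T_k^2$. Since $\bv_n\to0$ in $L^2H^1$, the oscillation of $t\mapsto\int Z(\rho(t_n+t))\phi$ on $(-1,1)$ tends to zero for every smooth $\phi(x)$. The shifts converge to $\rho_s$ in $L^1((-1,1)\times\cC)$, so $Z(\rho(t_n))\rightharpoonup Z(\rho_s)$ for both choices of $Z$. Thus $T_k(\rho(t_n))\to T_k(\rho_s)$ in $L^2$ for all $k$, and $\rho(t_n)\to\rho_s$ in $L^1$.

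The trajectory is continuous and relatively compact, so its limit set is connected.
\end{proof}

\section{Convergence to a Single Permanent Rotation}

In this section the hypotheses of Theorem \ref{T3} are in force, and constants may depend on the solution. The use of the \L ojasiewicz inequality \cite{Loj} for evolution equations goes back to Simon \cite{Simon}. The treatment of the pressure near a nonconstant equilibrium is close to that of Kang, Peng and Xiong \cite{KPX} for a fixed container.

\subsection{Reduction of the energy}
Let $\sg\in\R^9$ collect the moments $\int_\cC\rho x_i$ and $\int_\cC\rho x_ix_j$. For a polynomial $\Phi$ of degree at most two, $\int_\cC\Phi\rho$ is an affine function of $\sg$, since the mass $m_\cF$ is fixed. We denote it by $\langle\Phi,\sg\rangle$.

The center of mass $G$ of $\rho_\cS$ and its inertia tensor $\mathbb J\ge\bm I_c$ about $G$ are polynomials in $\sg$. Put
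\[
z=(\sg,\bM)\in\R^9\times\{|\bM|=|\bM_0|\},\qquad \bO=\mathbb J^{-1}\bM,\qquad \bW=\bO\times(x-G),
\]
and let $\bY=\bM\times\bO$. The set of such $z$ is an analytic manifold; its second factor is a point if $\bM_0=0$. The given permanent rotation corresponds to a point $z_s$, at which $\bW=\bU_s$ and $\bY=0$.

By \eqref{body}, $\bW$ is the orthogonal projection of $\bu$ onto the rigid fields in $L^2(\cS;\rho_\cS\,dx)$. Its kinetic energy is
\begin{equation}\label{K}
\mathsf K(z)=\tfrac12\bM\cdot\bO=\max_{\bm l,\bm k}\Big\{\bM\cdot\bm l-\tfrac12\int_\cB|\bm l\times x+\bm k|^2-\tfrac12\big\langle|\bm l\times x+\bm k|^2,\sg\big\rangle\Big\},
\end{equation}
and the maximum is attained at $\bW$.

Put $\bw=\bu-\bW$. Since $\gamma>3/2$,
\[
\int_\cS\rho_\cS|\bw|^2\le\int_\cC\rho|\bv|^2\lesssim\sD .
\]
In $\cB$ the field $\bw=\bU-\bW$ is rigid, so its coefficients are $O(\sD^{1/2})$. Using also the continuity equation and $\bM'=\bM\times\bo$, we obtain
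\begin{equation}\label{small}
\|\bw\|_{H^1(\cC)}+|\bo-\bO|+|\sg'|+|\bM'-\bY|+|\bO'-\mathbb J^{-1}\bY|\lesssim\sD^{1/2}.
\end{equation}

Since $\rho_s>0$ on $\ol\cC$, \eqref{steady} gives $P'(\rho_s)=\frac12|\bU_s|^2+\text{const}$. For $z$ near $z_s$ define $\rho_z$ and $c(z)$ by
\[
P'(\rho_z)=\Phi_z:=\tfrac12|\bW|^2+c(z),\qquad \int_\cC\rho_z=m_\cF .
\]
By the implicit function theorem, $z\mapsto\rho_z\in C^1(\ol\cC)$ is analytic near $z_s$, and $\rho_{z_s}=\rho_s$. So the function
\[
\cF(z)=\mathsf K(z)+\int_\cC\big(P(\rho_z)-\Phi_z\rho_z\big)+\langle\Phi_z,\sg\rangle
\]
is analytic near $z_s$. When $z(t)$ is near $z_s$, put
\[
\mathsf h=P(\rho)-P(\rho_z)-P'(\rho_z)(\rho-\rho_z),\qquad \sH=\int_\cC\mathsf h,\qquad \sN^2=\sD+\sH+|\bY|^2 .
\]
Then
\begin{equation}\label{split}
\sE-\cF(z)=\tfrac12\int_\cS\rho_\cS|\bw|^2+\tfrac12\int_\cC|\bb|^2+\sH\lesssim\sN^2 .
\end{equation}

Fix $k>4\max\rho_s$. Then $\mathsf h$ is comparable to $(\rho-\rho_z)^2$ where $\rho\le k$, and to $\rho^\gamma$ where $\rho\ge k$. In particular $\|\rho-\rho_z\|_{L^1}\lesssim\sH^{1/2}$ if $\sH\le1$.

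By \eqref{K}, the derivative of $\mathsf K$ in $\sg$ cancels the derivative of $\langle\Phi_z,\sg\rangle$ in its second argument. Therefore
\[
d\cF=\bO\cdot d\bM+\int_\cC(\rho-\rho_z)\,d\Phi_z,\qquad\text{so}\qquad|\nabla\cF(z)|\lesssim|\bY|+\sH^{1/2}.
\]
The \L ojasiewicz inequality states that $|\cF(z)-\cF(z_s)|^{1-\vartheta}\le C|\nabla\cF(z)|$ near $z_s$, for some $\vartheta\in(0,\frac12]$. With \eqref{split} we conclude that
\begin{equation}\label{LS}
\sE-\cF(z_s)\lesssim\sN^{1/(1-\vartheta)}\qquad\text{if $z$ is near $z_s$ and }\sN\le1 .
\end{equation}

\subsection{Control by the dissipation}

\begin{lemma}\label{obs}
There are a neighborhood $\mathcal U$ of $z_s$ and a number $\sH_0>0$ with the following property. If $z(t)\in\mathcal U$ and $\sH(t)\le\sH_0$ for a.e.\ $t\in(\tau,\tau+3)$, then
\[
\int_{\tau+1}^{\tau+2}\sN^2\lesssim\int_\tau^{\tau+3}\sD .
\]
\end{lemma}

\begin{proof}
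\emph{Step 1: the equation for $\bw$.} Let $\bphi$ have compact support in time, with
\[
\bphi\in L^\infty W_0^{1,m}\ \text{ for all }m<\infty,\qquad \diver\bphi\in L^\infty,\qquad \bphi_t\in L^2L^6 .
\]
Such a field is admissible in (iii). To see this, cut it off near $\partial\cC$ and mollify. The cutoff contributes $O(d^{-3/m})$ to the divergence, which is harmless by Lemma \ref{bdry}. The other terms converge because $\gamma>3/2$.

Subtract from (iii) the continuity equation tested with $\bW\cdot\bphi$, and use $\bO\times\bW=-\nabla\Phi_z$. With $\mathcal Q(\bphi)=\int_\cC(p(\rho)\diver\bphi+\rho\nabla\Phi_z\cdot\bphi)$ we get
\begin{multline}\label{weq}
\int\Big(\mathcal Q(\bphi)-\int_\cC\rho\bW_t\cdot\bphi\Big)dt=\iint\Big(S:\nabla\bphi-\rho\bw\cdot(\bphi_t+\bv\cdot\nabla\bphi)\\
+\rho(\bv\cdot\nabla\bW+\bo\times\bu-\bO\times\bW)\cdot\bphi-(\curl\bb\times\bb)\cdot\bphi\Big).
\end{multline}
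Let $\chi\in C_c^\infty(\tau,\tau+3)$ be a translate of a fixed cutoff, with $0\le\chi\le1$ and $\chi=1$ on $[\tau+1,\tau+2]$. We take $\bphi=\chi^2\bpsi/\rho_z$, where, with $q_1$ as in the proof of Lemma \ref{bdry},
\begin{equation}\label{psi}
\|\bpsi\|_{W^{1,q_1}}\lesssim1,\qquad \|\bpsi\|_{H^1}+\|\bpsi_t\|_{L^6}\lesssim\sN .
\end{equation}
By \eqref{small}, $|z'|\lesssim\sN$ and $\|\rho\bw\|_{L^{6/5}}+\|\rho\bv\|_{L^{6/5}}\lesssim\sD^{1/2}$. The convective and magnetic terms in \eqref{weq} are $O(\sD)$ at each time. Hence the right side of \eqref{weq} is $O(\Gamma)$, where
\[
\Gamma=\int_\tau^{\tau+3}\big(\sD+\chi\sD^{1/2}\sN\big)\,dt .
\]
Moreover $\nabla p(\rho_z)=\rho_z\nabla\Phi_z$, and a direct computation gives
\begin{equation}\label{Q}
\mathcal Q(\bpsi/\rho_z)=\int_\cC\frac{p(\rho)-p(\rho_z)}{\rho_z}\diver\bpsi-(\gamma-1)\int_\cC\mathsf h\,\frac{\bpsi\cdot\nabla\rho_z}{\rho_z^2}.
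\end{equation}

\emph{Step 2: the density.} Let $\mathfrak B$ be the Bogovskii operator. It is a right inverse of the divergence, bounded from the functions of mean zero in $L^m$ to $W_0^{1,m}$ for $1<m<\infty$. It also satisfies $\|\mathfrak B\diver\bm g\|_{L^m}\lesssim\|\bm g\|_{L^m}$ when $\bm g\cdot\bm n=0$; see \cite[Theorem 10.11]{FN}.

Let $B=T_k(\rho)-\rho_z$, let $B_0$ be its mean, and take $\bpsi=\mathfrak B(B-B_0)$. The function $B$ is bounded, and
\[
B^2\lesssim\mathsf h\lesssim\big(p(\rho)-p(\rho_z)\big)B .
\]
Since $\rho$ and $\rho_z$ have equal mass, $|B_0|\lesssim\int(\rho-T_k(\rho))\lesssim\sH$. We obtain $\|\bpsi\|_{H^1}\lesssim\sH^{1/2}$ and $\|\bpsi\|_{L^\infty}\lesssim\|B\|_{L^4}\lesssim\sH^{1/4}$. The renormalized equation gives $\|\bpsi_t\|_{L^6}\lesssim\sD^{1/2}+|z'|$. So \eqref{psi} holds.

Since $\int|p(\rho)-p(\rho_z)|\lesssim\sH^{1/2}$, formula \eqref{Q} yields
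\[
\mathcal Q(\bpsi/\rho_z)\ge c\sH-C\sH^{5/4}\ge\tfrac c2\sH
\]
if $\sH_0$ is small. The term with $\bW_t$ is $O((|\bY|+\sD^{1/2})\sH^{1/2})$. Therefore
\begin{equation}\label{H}
\int\chi^2\sH\lesssim\Gamma+\int\chi^2|\bY|^2 .
\end{equation}

\emph{Step 3: the precession.} Fix $\phi\in C_c^\infty(\cC)$ with $\int\phi=1$. Take $\bpsi=\curl(\phi\,\bm l)$, where $\bm l=\mathbb J^{-1}\bY$. Again \eqref{psi} holds. Now $\diver\bpsi=0$, so \eqref{Q} gives $\mathcal Q(\bpsi/\rho_z)=O(\sH|\bY|)$. Since $\curl\bW_t=2\bO'$, \eqref{small} gives
\[
\int_\cC\frac{\rho}{\rho_z}\bW_t\cdot\bpsi=2\bO'\cdot\bm l+O\big(\sH^{1/2}|z'||\bY|\big)=2|\bm l|^2+O\big(\sD^{1/2}\sN+|\bY|\sN^2\big).
\]
Hence
\begin{equation}\label{Y}
\int\chi^2|\bY|^2\lesssim\Gamma+\sup_{\mathcal U}|\bY|\int\chi^2\sN^2 .
\end{equation}
Combining \eqref{H} and \eqref{Y}, we get $\int\chi^2\sN^2\lesssim\Gamma+\sup_{\mathcal U}|\bY|\int\chi^2\sN^2$. Since $\bY(z_s)=0$, the last term is absorbed when $\mathcal U$ is small. Young's inequality applied to $\Gamma$ completes the proof.
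\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{sei}, $\sE$ agrees a.e.\ with a nonincreasing right-continuous function, which we also call $\sE$. Let $\sE_\infty$ be its limit. By Theorem \ref{T2}, $\bY(t)\to0$. So \eqref{small} gives
\begin{equation}\label{slow}
\int_t^{t+3}|z'|\to0\qquad\text{as }t\to\infty .
\end{equation}

Let $t_n\to\infty$ be times along which the trajectory tends to the given permanent rotation. On $(t_n-\frac12,t_n+\frac12)$ we have $z\to z_s$ uniformly. The shifted densities converge to $\rho_s$ in $L^\gamma$ in space and time, by Proposition \ref{comp} and Lemma \ref{bdry}. Integrating \eqref{split} over these intervals gives $\sE_\infty=\cF(z_s)$.

Put $e=\sE-\sE_\infty\ge0$. By \eqref{split}, $\sH\le e+|\cF(z)-\cF(z_s)|$ a.e. After shrinking $\mathcal U$, we therefore have $\sH(t)\le\sH_0$ for a.e.\ large $t$ with $z(t)\in\mathcal U$.

Fix a large $n$, and set $\tau_j=t_n+j$, $e_j=e(\tau_j)$ and $\delta_j^2=e_j-e_{j+3}$. Suppose that $z\in\mathcal U$ on $[\tau_j,\tau_j+3]$. By Lemma \ref{obs} and \eqref{sei},
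\[
\int_{\tau_{j+1}}^{\tau_{j+2}}\sN^2\lesssim\delta_j^2 .
\]
This has two consequences. First, $\int_{\tau_{j+1}}^{\tau_{j+2}}|z'|\lesssim\delta_j$. Second, $\sN\lesssim\delta_j$ on a set of positive measure in this interval. Then \eqref{LS} and monotonicity give $e_{j+3}^{1-\vartheta}\lesssim\delta_j$.

We claim that $\delta_j\lesssim e_j^\vartheta-e_{j+3}^\vartheta$. This is trivial if $\delta_j=0$. If $\delta_j>0$ and $e_{j+3}\ge e_j/2$, then
\[
\delta_j\lesssim\delta_j^2\,e_j^{\vartheta-1}\lesssim e_j^\vartheta-e_{j+3}^\vartheta
\]
by concavity. If $e_{j+3}<e_j/2$, then $\delta_j\le e_j^{1/2}\le e_j^\vartheta\lesssim e_j^\vartheta-e_{j+3}^\vartheta$.

Summing over $j\le J$, we find that if $z\in\mathcal U$ on $[\tau_0,\tau_{J+3}]$, then
\[
\int_{\tau_1}^{\tau_{J+2}}|z'|\le Ce(t_n)^\vartheta ,
\]
with $C$ independent of $J$ and $n$. For large $n$ the right side is small and $z(t_n)$ is close to $z_s$. By \eqref{slow} and induction on $J$, the curve $z$ never leaves $\mathcal U$ after time $t_n$. It therefore has finite length, and $z(t)\to z_s$.

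Now \eqref{split} shows that $\sH$, $\int_\cS\rho_\cS|\bw|^2$ and $\|\bb\|_{L^2}$ tend to zero. Together with $\rho_z\to\rho_s$ and $\bW\to\bU_s$, this is the asserted convergence.

Finally assume \eqref{novac}, and let $(\rho_s,\bo_s,\bxi_s)$ be any limit point. Then $|\bo_s|\le|\bM_0|/\lambda_c$ and $|\bU_s|\le|\bo_s|\operatorname{diam}\cS$. Consider a component of $\{\rho_s>0\}$ that contains a point where $\rho_s\ge m_\cF/|\cC|$. On it $P'(\rho_s)-\frac12|\bU_s|^2$ is constant, so
\[
P'(\rho_s)\ge P'\big(m_\cF/|\cC|\big)-\tfrac12|\bo_s|^2(\operatorname{diam}\cS)^2>0 .
\]
By continuity this component is all of $\cC$, and $\min_{\ol\cC}\rho_s>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{On commutators of singular integrals and bilinear singular integrals}, Trans. Amer. Math. Soc. 212 (1975), 315--331.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

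\bibitem{DGMZ} K. Disser, G. P. Galdi, G. Mazzone and P. Zunino, \emph{Inertial motions of a rigid body with a cavity filled with a viscous liquid}, Arch. Ration. Mech. Anal. 221 (2016), 487--526.

\bibitem{FN} E. Feireisl and A. Novotn\'y, \emph{Singular Limits in Thermodynamics of Viscous Fluids}, Birkh\"auser, 2009.

\bibitem{FNP} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a, \emph{On the existence of globally defined weak solutions to the Navier--Stokes equations}, J. Math. Fluid Mech. 3 (2001), 358--392.

\bibitem{FP99} E. Feireisl and H. Petzeltov\'a, \emph{Large-time behaviour of solutions to the Navier--Stokes equations of compressible flow}, Arch. Ration. Mech. Anal. 150 (1999), 77--96.

\bibitem{FP00} E. Feireisl and H. Petzeltov\'a, \emph{On integrability up to the boundary of the weak solutions of the Navier--Stokes equations of compressible flow}, Comm. Partial Differential Equations 25 (2000), 755--767.

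\bibitem{Galdi} G. P. Galdi, \emph{Stability of permanent rotations and long-time behavior of inertial motions of a rigid body with an interior liquid-filled cavity}, arXiv:1704.01438.

\bibitem{GMN19} G. P. Galdi, V. M\'acha and \v S. Ne\v casov\'a, \emph{On the motion of a body with a cavity filled with compressible fluid}, Arch. Ration. Mech. Anal. 232 (2019), 1649--1683.

\bibitem{GMN20} G. P. Galdi, V. M\'acha and \v S. Ne\v casov\'a, \emph{On weak solutions to the problem of a rigid body with a cavity filled with a compressible fluid, and their asymptotic behavior}, Int. J. Non-Linear Mech. 121 (2020), 103431.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988), 110--125.

\bibitem{HPZ} G. Hong, H. Peng and C. Zhu, \emph{Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$}, arXiv:2611.25843.

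\bibitem{HW} X. Hu and D. Wang, \emph{Global existence and large-time behavior of solutions to the three-dimensional equations of compressible magnetohydrodynamic flows}, Arch. Ration. Mech. Anal. 197 (2010), 203--238.

\bibitem{HMN} B. Huang, V. M\'acha and \v S. Ne\v casov\'a, \emph{On the motion of a body with a cavity filled with magnetohydrodynamic fluid}, arXiv:2307.13082.

\bibitem{KPX} L. Kang, Y. Peng and C. Xiong, \emph{Nonlinearly exponential stability for Lions--Feireisl's weak solutions to the barotropic compressible Navier--Stokes equations with large potential external forces}, arXiv:2506.23807.

\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.

\bibitem{LZ} Y. Liu and P. Zhang, \emph{Compactness from fractional momentum bounds and weak solutions of the compressible Navier--Stokes equations}, arXiv:2611.27830.

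\bibitem{Loj} S. \L ojasiewicz, \emph{Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels}, in Les \'Equations aux D\'eriv\'ees Partielles, CNRS, Paris, 1963, 87--89.

\bibitem{Serre} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

\bibitem{Simon} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

\bibitem{Villani} C. Villani, \emph{Topics in Optimal Transportation}, American Mathematical Society, 2003.

\end{thebibliography}
\end{document}
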